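\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zd}{\mathbb Z^d}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}

\begin{document}

\title[Survival of the branching random walk in random environment]{The branching random walk in a random environment survives if and only if its free energy is positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider branching random walks on $\Zd$ whose offspring distributions are i.i.d.\ in time and space. Under a moment assumption, Garet and Marchand showed that extinction is certain when the free energy $\Psi$ of the associated directed polymer vanishes. We prove that survival is possible if and only if $\Psi>0$, for every law of the environment except the trivial one. We also bound the survival probability by an explicit multiple of $\Psi$, with the best possible exponent and constant. Under mild moment conditions, the critical process lives until time $n$ with probability $O(n^{-1/2})$. These two bounds allow arbitrary spatial correlations, and the second is optimal in that generality. In the setting of Garet and Marchand it improves to $O((n\log n)^{-1/2})$.
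\end{abstract}

\maketitle

\section{Introduction}

\subsection{Branching random walks in a space-time environment}

An environment is a family $\mathbf q=(q_{t,x})_{t\in\N,x\in\Zd}$ of probability measures on $\N=\{0,1,\dots\}$. Once $\mathbf q$ is fixed, the population evolves according to two rules:
\begin{itemize}
\item It starts from a single particle, placed at the origin at time $0$.
\item Independently of the others, a particle at $(t,x)$ draws a number $k$ from $q_{t,x}$ and, independently, a uniform neighbor $y$ of $x$. It is replaced by $k$ particles at $(t+1,y)$.
\end{itemize}
When $\mathbf q$ is random, this is a branching random walk in random environment (BRWRE), whose annealed law we denote by $\P$. Let $\theta_n$ be the annealed probability that the population is alive at time $n$, and let $\theta=\theta_\infty=\lim\theta_n$ be the survival probability.

We call the environment \emph{i.i.d.}\ if all the $q_{t,x}$ are independent with the same law. This is the model of \cite{CY,GM}. More generally, we call it \emph{layered} if the layers $(q_{t,x})_{x\in\Zd}$, $t\in\N$, are i.i.d.\ and their law is invariant under the translations of $\Zd$. Any dependence within a layer is then allowed. Set
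$$m_{t,x}=\sum_{k}kq_{t,x}(k)\in[0,+\infty],\qquad b_{t,x}=\sum_{k\ge2}q_{t,x}(k),\qquad \kappa=\big(\E\sqrt{b_{0,0}}\big)^2,$$
and $m=m_{0,0}$. The condition $\kappa>0$ just says that branching can occur.

\subsection{The Garet--Marchand Theorem and the associated questions}

The partition functions of the directed polymer attached to $\mathbf q$ are
$$Z(s,x;t,y)=\frac1{(2d)^{t-s}}\sum\ \prod_{i=s}^{t-1}m_{i,x_i},\qquad Z_t(y)=Z(0,0;t,y),\qquad Z_t=\sum_yZ_t(y).$$
The first sum runs over the nearest-neighbor paths $x=x_s,\dots,x_t=y$, and $0\cdot\infty=0$. Thus $Z(s,x;t,y)$ is the mean number, given $\mathbf q$, of descendants at $(t,y)$ of a particle at $(s,x)$. Since $\log Z_t$ need not be integrable, or even finite, we define the free energy by
$$\Psi=\esssup\ \limsup_{t\to+\infty}\frac1t\log Z_t\ \in[-\infty,+\infty].$$
Earlier results were obtained under the assumption
\begin{equation}\label{hyp}
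\E(m+m^{-1})<+\infty .
\end{equation}

\begin{propo}[Comets--Yoshida \cite{CY}, Garet--Marchand \cite{GM}]
In an i.i.d.\ environment satisfying \eqref{hyp}, one has $\Psi=\lim\frac1t\E\log Z_t=\lim\frac1t\log Z_t$ almost surely. Furthermore:
\begin{itemize}
\item $\theta=0$ if $\Psi<0$, and $\theta>0$ if $\Psi>0$ and $\E[-\log(1-q_{0,0}(0))]<+\infty$ \cite{CY};
\item $\theta=0$ if $\Psi=0$, $\kappa>0$ and $\P(q_{0,0}(0)>0)>0$ \cite{GM}.
\end{itemize}
\end{propo}

One may ask whether the integrability conditions are needed, how large $\theta$ can be near the critical point, and how fast the critical process dies. Our first theorem removes all the conditions. In particular it covers hard obstacles ($m=0$) and infinite means.

\begin{theorem}\label{th:iff}
In any i.i.d.\ environment such that $\P(q_{0,0}(1)=1)<1$,
$$(\theta>0)\Longleftrightarrow(\Psi>0).$$
\end{theorem}

In the excluded case the process is a single random walk, with $\theta=1$ and $\Psi=0$. Next, extinction at the critical point is a special case of an inequality.

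\begin{theorem}\label{th:linear}
In any layered environment, $\ \kappa\,\theta\log 2\le\Psi^+$.
\end{theorem}

For the constant environment $(1-b)\delta_0+b\delta_2$ with $b\ge1/2$, we have $\kappa\theta=2b-1$ and $\Psi=\log(2b)$. Taking $b=1$ shows that the constant $\log2$ is optimal, and letting $b\downarrow1/2$ shows that the power of $\Psi$ is optimal.

To state the bounds in finite time, set $\Lambda(\lambda)=\limsup_t\frac1t\log\E Z_t^\lambda$.

\begin{theorem}\label{th:speed}
Consider a layered environment with $\kappa>0$ and $\E m<+\infty$, and let $n\ge2$.
\begin{enumerate}
\item[(i)] For each $\lambda\in(0,1]$, $\quad\displaystyle\theta_n\le\frac{16}{\kappa\lambda}\max\Big(\Lambda(\lambda),\frac2n\Big)$.
\item[(ii)] If $V=\frac12\E[(\log^-m)^2+3m]$ is finite, $\quad\displaystyle\theta_n\le\frac{16}\kappa\Big(\Psi^++\frac{V+4}{\sqrt n}\Big)$.
\item[(iii)] If the environment is i.i.d., \eqref{hyp} holds and $\Psi=0$, then
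$$\theta_n\le\frac C{\sqrt{n\log n}},$$
where $C$ depends only on $d$ and on the law of $q_{0,0}$.
\end{enumerate}
\end{theorem}

The order $n^{-1/2}$ in (ii) is attained. If $q_{t,x}$ does not depend on $x$ and is geometric with mean $2$ or $1/2$ with equal probabilities, then $\Psi=0$ and $\theta_n\sim cn^{-1/2}$ by Kozlov's theorem \cite{Koz}. By (iii), spatial independence makes extinction strictly faster. Part (i) gives Kolmogorov's order $1/n$ for critical Galton--Watson processes, and $O(n^{-2/3})$ for the critical log-gamma environment (Remark~\ref{loggamma}).

We do not determine the exact order of $\theta_n$ in a critical i.i.d.\ environment, and we do not expect (iii) to be sharp. The quenched survival probability solves a discrete reaction-diffusion equation with multiplicative noise, and simulations in that universality class give a decay exponent close to $1.18$ for $d=1$ \cite{KKKGH}. This suggests that $\theta_n=O(1/n)$, which we leave open.

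The closest earlier results are the following. Comets and Yoshida \cite{CY} bound $\theta$ by the survival probability of the Galton--Watson process with the averaged offspring law. That bound does not vanish at $\Psi=0$ when $\Psi<\log\E m$, as is the case for $d\le2$ and non-constant $m$. Gantert and Junk \cite{GJ} proved a necessary and sufficient condition for the survival of a continuous-time branching random walk among disasters. Fukushima and Yoshida \cite{FY} showed that survival forces exponential growth in a class of linear systems. For equations with multiplicative noise, Tu, Grinstein and Mu\~noz \cite{TGM} predicted that the order parameter exponent is at least one, and Theorem~\ref{th:linear} is the counterpart of this prediction for the BRWRE.

\subsection{Strategy of the proofs}

The argument of \cite{GM} is a Bezuidenhout--Grimmett renormalization \cite{BG}. It relies on spatial independence and yields no rate. We obtain our upper bounds without blocks, by following the quenched mean number $X_t$ of particles at time $t$ whose progeny survives. This quantity has two properties:
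\begin{itemize}
\item[$(C_1)$] It is non-decreasing in $t$, and at most $Z_t$.
\item[$(C_2)$] Whatever the past, $\log X_t$ increases on average by at least $\kappa\theta\log2$ at each step, as long as $Z_t>0$.
\end{itemize}
They give Theorem~\ref{th:linear} in Section~2. The same computation with a finite horizon gives Theorem~\ref{th:speed} in Section~3.

Blocks are used in Section~4, for the converse implication in Theorem~\ref{th:iff}. There we turn the information $\Psi>0$ into a local event of high probability. Such an event is stable under truncation of the offspring laws, which is why no integrability is required.

\section{Notations and the growth inequality}

In this section the environment is layered, and $\F_t$ is the $\sigma$-field generated by the layers $0,\dots,t-1$. Suppose for now that $m<+\infty$ almost surely.

Fix a horizon $n\in\N\cup\{\infty\}$. For a finite $t\le n$, let $u_t(x)$ be the probability, given $\mathbf q$, that a particle at $(t,x)$ has descendants at time $n$ (at all later times if $n=\infty$). For $t<n$, let $v_t(x)$ be the average of $u_{t+1}$ over the neighbors of $x$, and let $w_t(x)=\sqrt{b_{t,x}}\,v_t(x)$. We set
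$$X_t=\sum_xZ_t(x)u_t(x),\qquad W_t=\sum_xZ_t(x)w_t(x),\qquad Y_t=\frac{W_t^2}{Z_tX_t},$$
with $Y_t=0$ when $X_t=0$. Clearly $X_t\le Z_t$. The $Z_t(x)$ are $\F_t$-measurable, the fields $u_t,w_t$ are independent of $\F_t$, and $b_{t,x}$ is independent of $v_t(x)$. By translation invariance,
\begin{equation}\label{means}
\E[X_t\mid\F_t]=\theta_{n-t}Z_t,\qquad\E[W_t\mid\F_t]=\sqrt\kappa\,\theta_{n-t-1}Z_t\ge\sqrt\kappa\,\theta_{n-t}Z_t.
\end{equation}

The next lemma compares the generating function with its linearization, as is classical for branching processes in varying environment \cite{Agr}.

\begin{lemma}\label{growth}
For $t<n$, we have $0\le Y_t\le1$ and $X_{t+1}\ge2^{Y_t}X_t$. Moreover, for $\lambda\in[0,1]$,
$$\E[X_t^\lambda Y_t\mid\F_t]\ge\kappa\,\theta_{n-t}^{1+\lambda}Z_t^\lambda\qquad\text{on }\{Z_t>0\}.$$
\end{lemma}

\begin{proof}
Conditioning on the first step gives
$$u_t(x)=\frac1{2d}\sum_{y\sim x}\sum_kq_{t,x}(k)\big(1-(1-u_{t+1}(y))^k\big).$$
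For $s\in[0,1]$, we have $\1_{\{k\ge2\}}s^2\le1-(1-s)^k\le ks-\1_{\{k\ge2\}}s^2$. The average of $u_{t+1}^2$ over the neighbors of $x$ is at least $v_t(x)^2$, so
$$w_t(x)^2\le u_t(x)\le m_{t,x}v_t(x)-w_t(x)^2.$$
Now $\sum_xZ_t(x)m_{t,x}v_t(x)=X_{t+1}$. The Cauchy--Schwarz inequality therefore yields
$$W_t^2\le Z_t\sum_xZ_t(x)w_t(x)^2\le Z_t\min(X_t,\,X_{t+1}-X_t).$$
Hence $Y_t\le1$ and $X_{t+1}\ge(1+Y_t)X_t\ge2^{Y_t}X_t$.

We also see that $W_t=0$ when $X_t=0$, so that $W_t^2=(X_t^\lambda Y_t)(Z_tX_t^{1-\lambda})$ in all cases. By \eqref{means} and the conditional Cauchy--Schwarz and Jensen inequalities,
$$\kappa\,\theta_{n-t}^2Z_t^2\le\E[W_t\mid\F_t]^2\le\E[X_t^\lambda Y_t\mid\F_t]\;Z_t\,(\theta_{n-t}Z_t)^{1-\lambda}.$$
This is the last assertion, which is trivial if $\theta_{n-t}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:linear}]
We may assume $\theta>0$. If $\P(m=+\infty)>0$, then with positive probability $m_{0,0}=+\infty$ and a particle at $(1,e_1)$ can survive. On this event $Z_t=+\infty$ for all $t\ge1$, so $\Psi=+\infty$.

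Otherwise we use Lemma~\ref{growth} with $n=\infty$ and $\lambda=0$. The event $S=\bigcup_t\{X_t>0\}$ has positive probability, since $\E X_0=\theta$. Outside $S$ all the $Y_t$ vanish. On $S$ all the $Z_t$ are positive, so $\E Y_t\ge\kappa\theta\,\P(S)$. As the $Y_t$ are bounded, Fatou's lemma shows that $\overline Y=\limsup_t\frac1t\sum_{s<t}Y_s$ satisfies $\E[\overline Y\mid S]\ge\kappa\theta$. Finally, almost surely on $S$,
\[\Psi\ge\limsup_{t\to+\infty}\frac1t\log X_t\ge\overline Y\log2.\qedhere\]
\end{proof}

\section{The speed of extinction}

\subsection*{Outline of proof}

In this section, $\kappa>0$ and $\E m<+\infty$. We write $\kappa'=\kappa\log2$ and $z_t(\lambda)=\E Z_t^\lambda\in(0,+\infty)$. The three parts of Theorem~\ref{th:speed} come from the following inequality, combined with bounds on $z_t(\lambda)$ for small $\lambda$.

\begin{propo}\label{renewal}
For $\lambda\in(0,1]$, $k\ge0$ and $M\ge1$,
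$$\theta_k^\lambda\,z_M(\lambda)\ge\kappa'\lambda\sum_{j=1}^M\theta_{k+j}^{1+\lambda}\,z_{M-j}(\lambda).$$
\end{propo}

\begin{proof}
Take $n=M+k$. By Lemma~\ref{growth}, $X_{t+1}^\lambda-X_t^\lambda\ge(\lambda\log2)X_t^\lambda Y_t$, and thus
$$\E X_{t+1}^\lambda-\E X_t^\lambda\ge\kappa'\lambda\,\theta_{n-t}^{1+\lambda}z_t(\lambda).$$
Sum over $t<M$, and note that $\E X_M^\lambda\le\theta_k^\lambda z_M(\lambda)$ by \eqref{means} and Jensen's inequality.
\end{proof}

\subsection{Some concentration properties of the partition function}

Let $a_t=\E\log Z_t$. We first check that the usual martingale argument \cite{CSY,LW} works in a layered environment.

\begin{lemma}\label{gauss}
If $V<+\infty$, then $a_t\le t\Psi$ and
$$\forall\lambda\in[0,1/2]\qquad z_t(\lambda)\le\exp(\lambda a_t+V\lambda^2t).$$
\end{lemma}

\begin{proof}
Fix $s<t$, and let $\widehat Z$ be the value of $Z_t$ when the means of layer $s$ are replaced by $1$. Then $\log Z_t=\log\widehat Z+\xi$ with $\xi=\log\sum_x\alpha_xm_{s,x}$, where $\widehat Z$ and the probability vector $(\alpha_x)$ depend only on the other layers. Therefore
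$$\Delta_s:=\E[\log Z_t\mid\F_{s+1}]-\E[\log Z_t\mid\F_s]=\E[\xi\mid\F_{s+1}]-\E[\xi\mid\F_s].$$
By Jensen's inequality, $(\xi^-)^2\le\sum_x\alpha_x(\log^-m_{s,x})^2$. Since $y^2\le3e^{y/2}$ for $y\ge0$, we get $\E[\xi^2e^{\xi^+/2}\mid\F_s]\le2V$. The inequality $e^y\le1+y+\frac12y^2e^{y^+}$ then gives
$$\E[e^{\lambda\xi}\mid\F_s]\le\exp\big(\lambda\E[\xi\mid\F_s]+V\lambda^2\big).$$
By Jensen's inequality again, $\E[e^{\lambda\Delta_s}\mid\F_s]\le e^{V\lambda^2}$, which proves the bound on $z_t(\lambda)$.

We have also obtained $\Var(\log Z_t)=\sum_s\E\Delta_s^2\le2Vt$. The sequence $(a_t)$ is superadditive, by concavity of the logarithm and translation invariance. So $\frac1t\log Z_t$ converges in probability to $\sup_ta_t/t$, and this number is at most $\Psi$.
\end{proof}

In an i.i.d.\ environment one gains a logarithm. Alexander and Zygouras \cite{AZ} proved this for nearly gamma disorder. We need it under \eqref{hyp} alone, so we give a proof. It uses the averaging of Benjamini, Kalai and Schramm \cite{BKS}, in the exponential form of Bena\"im and Rossignol \cite{BR}, and the binary encoding of Damron, Hanson and Sosoe \cite{DHS}.

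\begin{lemma}\label{subdiff}
In an i.i.d.\ environment satisfying \eqref{hyp}, there exist $c\in(0,1)$ and $C_0$ such that, with $\lambda_n=c\sqrt{(\log n)/n}$,
$$\forall n\ge2\quad\forall t\le n\qquad z_t(\lambda_n)\le C_0\,e^{\lambda_na_t}.$$
\end{lemma}

\begin{proof}
We require $c\le1/4$ and $20Vc^2\le1/2$. The constants $C,C_1$ below do not depend on $n$, $t$ or $c$. Let $k=2\lceil n^{1/4}\rceil$, $N=t+k\le5n$ and $B=\{0,2e_1,4e_1,\dots,ke_1\}$. For $0<\lambda\le\lambda_n$, set
$$F=\frac1{|B|}\sum_{x\in B}\log\sum_yZ(0,x;N,y),\qquad G=e^{\lambda F/2}.$$
Then $\E F=a_N$. By Jensen's inequality and Lemma~\ref{gauss},
\begin{equation}\label{apriori}
\E G^4\le z_N(2\lambda)\le n^{1/2}e^{2\lambda a_N}\le n^{1/2}(\E G^2)^2.
\end{equation}
For a space-time site $\sigma$, let $\pi_\sigma=\partial F/\partial(\log m_\sigma)$. This is the probability that the polymer started from a uniform point of $B$ visits $\sigma$ before time $N$. A path visits one site at each time, so translation invariance gives $\E\pi_\sigma\le1/|B|\le n^{-1/4}$.

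\emph{Step 1: encoding.} Write $\log m_\sigma=\omega(U_\sigma)$, with $\omega$ non-decreasing and the $U_\sigma$ independent and uniform on $[0,1]$. Let $\partial_{\sigma,i}$ denote the increment of a function when the $i$-th binary digit of $U_\sigma$ goes from $0$ to $1$. Set $h_{\sigma,i}=\partial_{\sigma,i}\log m_\sigma\ge0$ and $H_\sigma=\sum_ih_{\sigma,i}$. By \eqref{hyp}, $\|h_{\sigma,i}\|_p\le2\|\omega\|_p<+\infty$ for all finite $p$. Moreover,
$$\E h_{\sigma,i}\le2\int_0^{1-2^{-i}}\big(\omega(u+2^{-i})-\omega(u)\big)\,du\le4\cdot2^{-i/2}\|\omega\|_2.$$
By interpolation, $\|h_{\sigma,i}\|_p$ decays geometrically in $i$, so $H_\sigma$ has moments of all orders.

Let $\Gamma$ be the maximum, over the paths of length $N$ started from $B$, of the sum of the weights $1+H_\sigma^2$ along the path. Then $\sum_\sigma\pi_\sigma(1+H_\sigma^2)\le\Gamma$. For i.i.d.\ non-negative weights with all moments, the maximal weight of a connected subset of $\Z^{d+1}$ of size $s$ containing the origin has expectation $O(s)$ \cite{Mar}. Each of our paths lies in such a set with $s\le Cn$, so $\E\Gamma\le Cn$. Resampling one layer changes $\Gamma$ by at most the largest of $Cn^d$ weights, whose square has expectation at most $Cn^{1/2}$. By the Efron--Stein inequality, $\Var\Gamma\le Cn^{3/2}$. With \eqref{apriori}, we obtain
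\begin{equation}\label{gamma}
\|\Gamma\|_2\le Cn,\qquad\E[G^2\Gamma]\le\E G^2\,\E\Gamma+(\E G^4\,\Var\Gamma)^{1/2}\le Cn\,\E G^2.
\end{equation}

\emph{Step 2: the variance of $G$.} Talagrand's inequality \cite{Tal} states that a function $f$ of finitely many fair bits satisfies
$$\Var f\le C\sum_i\frac{\|\partial_if\|_2^2}{1+\log(\|\partial_if\|_2/\|\partial_if\|_1)}.$$
Split the sum according to whether the ratio of the norms exceeds a number $R>1$. This gives
\begin{equation}\label{tal}
\Var G\le\frac C{\log R}\sum_{\sigma,i}\|\partial_{\sigma,i}G\|_2^2+CR^2\sum_{\sigma,i}\|\partial_{\sigma,i}G\|_1^2.
\end{equation}
Here we pass to countably many bits by taking conditional expectations, which decrease all the norms on the right.

As $G$ is convex and non-decreasing in $\log m_\sigma$, the increment $\partial_{\sigma,i}G$ lies between $0$ and the value of $\frac\lambda2G\pi_\sigma h_{\sigma,i}$ when the digit equals $1$. Hence $\|\partial_{\sigma,i}G\|_p\le\lambda\|G\pi_\sigma h_{\sigma,i}\|_p$ for $p=1,2$. By \eqref{gamma}, the first sum in \eqref{tal} is at most $\lambda^2\E[G^2\Gamma]\le C\lambda^2n\,\E G^2$. The second is at most
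$$\lambda^2\,\E[G\Gamma]\max_\sigma\E[G\pi_\sigma H_\sigma]\le\lambda^2\|G\|_2^2\,\|\Gamma\|_2\max_\sigma\|\pi_\sigma\|_4\|H_\sigma\|_4\le C\lambda^2n^{15/16}\,\E G^2.$$
With $R=n^{1/64}$, we get $\Var G\le C_1\lambda^2\frac n{\log n}\,\E G^2$.

\emph{Step 3: conclusion.} Decrease $c$ so that $C_1c^2\le1/2$, and let $\varphi(\lambda)=\E e^{\lambda F}$. By Step~2, for $i\ge0$,
$$\varphi(2^{-i}\lambda_n)\le(1-4^{-i}/2)^{-1}\varphi(2^{-i-1}\lambda_n)^2\le\exp(4^{-i})\,\varphi(2^{-i-1}\lambda_n)^2.$$
Since $\varphi(2^{-i}\lambda_n)^{2^i}\to e^{\lambda_na_N}$, iteration gives $\varphi(\lambda_n)\le e^{2+\lambda_na_N}$.

For each $x\in B$, fix one path from $(0,x)$ to $(k,0)$. Keeping only the paths that begin in this way, we get $F\ge Q+\log Z'$, where $Z'$ has the law of $Z_t$, $Q$ is independent of $Z'$, and $\E Q=k\,\E\log\frac m{2d}$. Thus $\varphi(\lambda_n)\ge e^{-C\lambda_nk}z_t(\lambda_n)$. The lemma follows, because $a_N\le a_t+k\log\E m$ and $\lambda_nk$ is bounded.
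\end{proof}

\subsection{Proof of Theorem~\ref{th:speed}}

\subsubsection{Layered environments.}
We prove (i), which is trivial if $\Lambda(\lambda)\ge2$. Otherwise, take $L$ with $\Lambda(\lambda)^+<L<2$. The positive sequence $e^{-LM}z_M(\lambda)$ tends to $0$, so it reaches a new minimum for infinitely many $M$. For such $M$, we have $z_{M-j}(\lambda)\ge e^{-Lj}z_M(\lambda)$ for all $j\le M$. Keeping the terms $j\le k$ in Proposition~\ref{renewal}, we find
$$\theta_k^\lambda\ge e^{-1}\kappa'\lambda k\,\theta_{2k}^{1+\lambda}\qquad\text{for }1\le k\le1/L.$$
With $y_k=\kappa'\lambda k\theta_k$, this implies $y_{2k}^{1+\lambda}\le4e\,y_k^\lambda$. As $y_1\le1$, induction gives $y_k\le4e$ for every power of two $k\le2/L$. Choose the largest power of two $k\le\min(n,2/L)$. Then
$$\theta_n\le\theta_k\le\frac{4e}{\kappa'\lambda}\max\Big(L,\frac2n\Big).$$
Since $4e/\log2<16$, letting $L\downarrow\Lambda(\lambda)^+$ proves (i).

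By Lemma~\ref{gauss}, $\Lambda(\lambda)\le\lambda\Psi+V\lambda^2$ for $\lambda\le1/2$. So (ii) follows from (i) with $\lambda=1/(2\sqrt n)$.

\subsubsection{Critical i.i.d.\ environments.}
By monotonicity, it is enough to prove (iii) for $n=2^J$. Set $\mu_j=\lambda_{2^j}$, which is non-increasing in $j\ge1$. We must show that $n\mu_J\theta_n$ is bounded, so we may assume that $n\mu_J\theta_n\ge1$. In particular $\theta_n\ge1/n$.

We first bound $s_j=-\min_{t\le2^j}a_t$. Let $1\le j\le J$ and $2^{j-1}<M\le2^j$. Lemma~\ref{subdiff}, Proposition~\ref{renewal} with $k=0$, and the inequality $z_t(\lambda)\ge e^{\lambda a_t}$ give
$$C_0e^{\mu_ja_M}\ge\kappa'\mu_j\theta_n^{1+\mu_j}\,2^{j-1}e^{-\mu_js_{j-1}}\ge\kappa'\,2^{j-1-J}n^{-\mu_j}e^{-\mu_js_{j-1}}.$$
Hence $s_j\le s_{j-1}+\log n+C(J-j+1)/\mu_j$. Now $\mu_J/\mu_j\le\sqrt{J-j+1}\;2^{-(J-j)/2}$, and $\mu_JJ\log n$ is bounded. Summing over $j$, we obtain $\mu_Js_J\le C$.

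Thus $z_t(\mu_J)\ge e^{-C}$ for all $t\le n$. On the other hand $a_n\le n\Psi=0$, so $z_n(\mu_J)\le C_0$. One more application of Proposition~\ref{renewal} gives
$$C_0\ge\kappa'e^{-C}\,n\mu_J\theta_n\cdot n^{-\mu_J}.$$
Since $\mu_J\log n$ is bounded, (iii) is proved. \qed

\begin{rema}\label{loggamma}
Let $d=1$, and consider an i.i.d.\ environment in which $\rho/m$ has the Gamma law with shape $\mu>1$, for some constant $\rho>0$. By independence and symmetry,
$$\E Z_t(0)^\lambda\le z_t(\lambda)\le(t+1)\big(\E Z_{2t}(0)^\lambda\big)^{1/2}.$$
The point-to-point formulas of Georgiou and Sepp\"al\"ainen \cite[Theorem~2.1 and Remark~2.6]{GS} therefore give
$$\Lambda(\lambda)=\lambda\log\frac\rho2+\log\Gamma\Big(\frac{\mu-\lambda}2\Big)-\log\Gamma\Big(\frac{\mu+\lambda}2\Big)=\lambda\Psi+O(\lambda^3),$$
where $\Gamma$ is Euler's function. When $\Psi=0$, part (i) with $\lambda=n^{-1/3}$ yields $\theta_n=O(n^{-2/3})$.
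\end{rema}

\section{Construction of a block event when the free energy is positive}

\subsection*{Outline of proof}

We now consider an i.i.d.\ environment with $\Psi>0$, extended to all times $t\in\Z$. We write $|x|$ for the $\ell^1$ norm and $B(x,r)$ for the corresponding closed ball. Only sites $(t,x)$ with $t+|x|$ even are considered.

With positive probability all the $Z_t$ are positive, so the sites with $m_{t,x}>0$ percolate. Oriented site percolation does not occur at its critical parameter $p_c$ \cite{BG,HS}. We can therefore fix $\delta\in(0,1)$ with $\P(m>\delta)>p_c$. Call $(t,x)$ \emph{open} if $m_{t,x}>\delta$. Write $(s,x)\to(t,y)$ if these sites are joined by a path whose sites are open, except possibly the last. With $A=\log(2d/\delta)$,
\begin{equation}\label{cost}
(s,x)\to(t,y)\quad\Longrightarrow\quad\log Z(s,x;t,y)\ge-A(t-s).
\end{equation}
A site $(t,x)$ is \emph{$r$-viable} if $(t,x)\to(t+r,y)$ for some $y$, and \emph{$r$-fed} if $(t-r,y)\to(t,x)$ for some $y$. It is \emph{viable}, or \emph{fed}, if this holds for every $r$. For even integers $n,r$ and $S\subset\Zd$, set
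$$T(n,r,S)=\max\left\{\log Z(0,x;n,y):\ \begin{array}{l}|x|\le r,\ (0,x)\text{ is $r$-fed},\\ y\in S,\ (n,y)\text{ is $r$-viable}\end{array}\right\},$$
with $\max\varnothing=-\infty$. This is a non-decreasing function of the $m_{t,x}$ with $-r\le t<n+r$ and $|x|\le n+2r$.

The block event asks for large growth in two opposite directions, and for open paths that link it to the next blocks.

\begin{propo}\label{block}
There exists $\beta>0$ with the following property. For every $\varepsilon>0$, there are positive even integers $r\le\ell\le n$ and $h\le n$, and $\zeta\in\Zd$ with $|\zeta|$ even and $\beta n\le|\zeta|\le3n$, such that with probability larger than $1-\varepsilon$, for both signs:
\begin{itemize}
\item[$(B_1)$] $T(n,r,B(\pm\zeta,2h))>A\ell+\log2$;
\item[$(B_2)$] $(n,y)\to(n+\ell,x)$ for every $r$-viable $(n,y)$ with $y\in B(\pm\zeta,2h)$ and every $r$-fed $(n+\ell,x)$ with $x\in B(\pm\zeta,r)$.
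\end{itemize}
\end{propo}

\subsection{Some properties of supercritical oriented percolation}

We use three standard estimates, which go back to \cite{BG,Dur}. For site percolation they can be found in Hartarsky and Szab\'o \cite[Section~4.2]{HS}. The drift vector of that paper is zero here by symmetry, and the convention on the endpoints of paths only affects the constants. There exist $c,C>0$ and $\nu\in(0,1)$ such that:
\begin{itemize}
\item[$(P_1)$] Among $k$ given sites of one layer, none is viable with probability at most $Ce^{-ck}$.
\item[$(P_2)$] A given site is $r$-viable but not viable with probability at most $Ce^{-cr}$.
\item[$(P_3)$] If $|y|\le\nu\ell$, then $\P\big((0,0)\text{ viable},\ (\ell,y)\text{ $\ell$-fed},\ (0,0)\not\to(\ell,y)\big)\le Ce^{-c\ell}$.
\end{itemize}
By time reversal, $(P_1)$ and $(P_2)$ also hold with ``fed'' in place of ``viable''. Combining $(P_2)$ and $(P_3)$, we get, for $r\le\ell$ and $|y|\le\nu\ell$,
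\begin{equation}\label{glue}
\P\big((0,0)\text{ $r$-viable},\ (\ell,y)\text{ $r$-fed},\ (0,0)\not\to(\ell,y)\big)\le3Ce^{-cr}.
\end{equation}
We use \eqref{glue} to join paths, much as Garet, Gou\'er\'e and Marchand \cite{GGM} use the coupled zone to count open paths.

\subsection{From the free energy to local events}

Given an integer $g\ge1$, we consider, for large $j$,
$$n_j=g2^j-2j^3,\qquad r_j=2j^2,\qquad T_j=T(n_j,r_j,\Zd).$$

\begin{lemma}\label{often}
There exist $\alpha>0$ and $g$ such that $\sum_j\P(T_j\ge\alpha n_j)=+\infty$.
\end{lemma}

\begin{proof}
Take $0<\alpha<\Psi/4$, and call a time $t$ \emph{rich} if $\max_yZ_t(y)\ge e^{4\alpha t}$. With positive probability there are infinitely many rich times. Let $\eta=\min(1/2,\alpha/A)$, and fix an integer $N\ge2/\eta$. As $j$ varies and $g$ ranges over $\{N+1,\dots,2N\}$, the intervals $[(1-\eta)n_j,n_j]$ cover all large integers. Let $R_j$ be the event that this interval contains a rich time. By the Borel--Cantelli lemma, $\sum_j\P(R_j)=+\infty$ for one of these values of $g$.

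On $R_j$, let $t$ be the first rich time in the interval, and let $y$ maximize $Z_t(y)$. They are determined by the layers $0,\dots,t-1$. So, conditionally on $R_j$, the origin is fed and $(t,y)$ is viable with a positive probability that does not depend on $j$. In that case, follow an infinite open path from $(t,y)$ until time $n_j$. By \eqref{cost}, $T_j\ge4\alpha t-A\eta n_j\ge\alpha n_j$.
\end{proof}

No concentration inequality is available in this generality. Instead we use the second moment argument of Kesten and Hammersley for superconvolutive sequences \cite{Ham}.

\begin{lemma}\label{likely}
With these $\alpha$ and $g$, $\ \limsup_j\P(T_j>\alpha n_j/2)=1$.
\end{lemma}

\begin{proof}
Split the sites $(0,2ie_1)$, $1\le i\le j^2$, into $j$ groups of $j$ sites. By $(P_1)$, each group contains a fed site, except with probability $Cje^{-cj}$. Being fed depends on negative times only. So, by $(P_1)$ again, one of these fed sites is viable, except with an additional probability $Ce^{-cj}$. By \eqref{cost},
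\begin{equation}\label{floor}
\sum_j\P(T_j<-An_j)<+\infty.
\end{equation}

The even integer $\ell_j=n_{j+1}-2n_j$ is equivalent to $2j^3$, so $\ell_j\ge2r_j$ and $\nu\ell_j\ge r_j$ for large $j$. Let $(x,y)$ realize $T_j$, with ties broken by a fixed rule and $y=0$ if $T_j=-\infty$. Let $T_j'$ be the translate of $T_j$ by $(n_j+\ell_j,y)$. The pair $(T_j,y)$ depends on the layers before time $n_j+r_j$. Given $y$, the variable $T_j'$ depends on the layers from time $n_j+\ell_j-r_j$ on. Hence $T_j'$ is an independent copy of $T_j$.

Consider the following conditions, where all sites are taken in $[0,n_{j+1}]\times B(0,n_{j+1})$:
\begin{itemize}
\item $T_j\ge-An_j$ and $T_j'\ge-An_j$;
\item every $r_j$-viable site is viable, and every $r_j$-fed site is fed;
\item $(n_j,y_1)\to(n_j+\ell_j,y_2)$ whenever the first site is $r_j$-viable, the second is $r_j$-fed, and $|y_1-y_2|\le r_j$.
\end{itemize}
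Their failure probabilities are summable in $j$, by \eqref{floor}, $(P_2)$ and \eqref{glue}, since $e^{-cr_j}$ decays faster than any power of $n_j$. When they all hold, the pairs realizing $T_j$ and $T_j'$ are linked by an open path, so
$$T_{j+1}\ge T_j+T_j'-A\ell_j.$$
Let $D_j=\min\{(\alpha-T_j/n_j)^+,\,\alpha+A\}$, and define $D_j'$ from $T_j'$ in the same way. Under the three conditions,
$$D_{j+1}\le\frac{D_j+D_j'}2+(\alpha+A)\frac{\ell_j}{n_{j+1}}.$$
These variables are bounded. Squaring and taking expectations, we get
$$\E D_{j+1}^2\le\E D_j^2-\tfrac12\Var D_j+\varepsilon_j,\qquad\text{with }\sum_j\varepsilon_j<+\infty.$$
Therefore $\sum_j(\E D_j)^2\,\P(D_j=0)\le\sum_j\Var D_j<+\infty$. By Lemma~\ref{often}, $\sum_j\P(D_j=0)=+\infty$, so $\liminf_j\E D_j=0$. We conclude with Markov's inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{block}}

Let $j\to+\infty$ along a subsequence on which $\P(T_j>\alpha n_j/2)\to1$. Fix $\eta\in(0,1)$ with $A\eta\le\alpha/4$, and set
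$$n=n_j,\quad r=r_j,\quad\ell=2\lfloor\eta n/2\rfloor,\quad h=2\lfloor\nu\ell/8\rfloor,\quad\beta=\nu\eta/5.$$
For large $j$, we have $2h+r\le\nu\ell$, $h\ge\beta n$ and $\alpha n/2\ge A\ell+\log2$.

Cover the points of even norm in $B(0,2n)$ by balls of radius $h$ centered at such points. The number $I$ of balls can be bounded independently of $j$. The variable $T_j$ is the maximum of $T(n,r,\cdot)$ over these balls. By the Harris--FKG inequality, one of them, say $B(\zeta_0,h)$, satisfies
$$\P\big(T(n,r,B(\zeta_0,h))\le\alpha n/2\big)\le\P(T_j\le\alpha n/2)^{1/I}\longrightarrow0.$$
One of the two points $\zeta_0\pm he_1$ has norm at least $h$, and we call it $\zeta$. Then $|\zeta|\le3n$ and $B(\zeta_0,h)\subset B(\zeta,2h)$. By symmetry, $(B_1)$ holds for both signs with probability tending to $1$. By \eqref{glue}, $(B_2)$ fails with probability $O(n^{2d}e^{-cr})$, which tends to $0$. \qed

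\subsection{Proof of Theorem~\ref{th:iff}}

\subsubsection{First case: $\Psi\le0$.}
If $\kappa>0$, then $\theta=0$ by Theorem~\ref{th:linear}. If $\kappa=0$, there is never more than one particle, and $\theta_n=(\E q_{0,0}(1))^n\to0$.

\subsubsection{Second case: $\Psi>0$.}
Let $E$ be the event of Proposition~\ref{block}. It depends on the means in $[-n,2n]\times B(0,6n)$. For $(k,i)\in\N\times\Z$ with $k+i$ even, call $(k,i)$ \emph{good} if the translate of $E$ by $(k(n+\ell),i\zeta)$ occurs. The range of dependence of this field is bounded in terms of $\beta$ only. By the theorem of Liggett, Schonmann and Stacey \cite{LSS}, there is an $\varepsilon>0$, depending only on $\beta$, such that any such field with density larger than $1-\varepsilon$ dominates a supercritical oriented site percolation. We fix the block corresponding to this $\varepsilon$.

Now let each particle keep at most $K$ of its children. As $K\to+\infty$, the means and the partition functions increase to their original values. The event $E$ is determined by finitely many strict inequalities of the form $m_{t,x}>\delta$ or $\log Z(0,x;n,y)>A\ell+\log2$. For each environment, all of them recover their original truth value when $K$ is large. So $\P(E)>1-\varepsilon$ still holds for some finite $K$, and it is enough to show that this truncated process can survive.

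With positive probability there is an infinite path $(k,i_k)_{k\ge0}$ of good blocks. Fix such an environment. Let $\sigma_k$ be the starting site of a pair realizing $(B_1)$ in the $k$-th block, for the sign of $i_{k+1}-i_k$. The site $\sigma_{k+1}$ is $r$-fed. By $(B_2)$, it is reached by an open path from the final site of the $k$-th pair. With \eqref{cost}, this gives $Z(\sigma_k;\sigma_{k+1})\ge2$.

Start a particle at $\sigma_0$, and keep only the lines of descent that go through $\sigma_1,\sigma_2,\dots$ They form a branching process in varying environment, whose offspring numbers have mean at least $2$ and are bounded by $K^{n+\ell}$. Divided by its expectation, this process is a martingale whose $k$-th increment has variance at most $K^{2(n+\ell)}2^{-k}$. It is thus bounded in $L^2$, and its limit is positive with positive probability.

So, with positive probability, the process started from some site of the layer $0$ survives. By translation invariance, $\theta>0$. \qed

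\end{document}
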